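\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmw}{Theorem}
\newtheorem*{corw}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uEnd}{\operatorname{\underline{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\alt}{{\textstyle\bigwedge^2}}
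\renewcommand{\phi}{\varphi}

\begin{document}

\title[Isolated quotient singularities and abelian quotients]{Isolated quotient singularities are determined by their cluster tilting quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet and Liu attach an abelian category to each isolated quotient singularity $S^G$ of dimension $d\geq 3$, by factoring out the cluster tilting module $S$. We prove that, for fixed $d$, this $\CC$-linear category determines the singularity. Equivalently, the Morita class of the finite dimensional algebra $S*G/(e)$ determines $G\subset\GL_d(\CC)$ up to conjugacy. This is an analogue of the Donovan--Wemyss conjecture for singularities which need be neither Gorenstein nor of dimension three.
\end{abstract}

\keywords{cluster tilting, abelian quotient, quotient singularity, skew-group algebra, stable module}

\maketitle

\section{Introduction}

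Factoring out a cluster tilting subcategory produces an abelian category. For triangulated categories this is due to Buan--Marsh--Reiten \cite{BMR}, Keller--Reiten \cite{KR} and Koenig--Zhu \cite{KZ}, and for exact categories to Demonet--Liu \cite{DL}. It is natural to ask how much information is lost in this process. The purpose of this article is to answer this question for the geometric examples of \cite{DL}: \emph{an isolated quotient singularity can be recovered from its abelian quotient and its dimension}.

The model for such a statement is the conjecture of Donovan and Wemyss \cite{DW}. It says that an isolated compound Du Val singularity with a crepant resolution is determined by the derived equivalence class of its contraction algebra, which is the stable endomorphism algebra of a cluster tilting module. It was proved by Jasso--Keller--Muro \cite{JKM}, building on August \cite{Aug} and Hua--Keller \cite{HK}. That proof uses twice that the singularity is a hypersurface: the $2$-periodicity allows one to recover the dg singularity category, and the Mather--Yau theorem then recovers the ring. Neither tool is available for isolated quotient singularities of dimension at least $3$. In the Gorenstein case, their stable categories have been compared with cluster categories \cite{AIR,KY}. In general, their stable categories are not triangulated.

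Let $V$ be a complex vector space of dimension $d\geq3$ and $S=\CC[[V]]$ its completed symmetric algebra. Let $G\subset \GL(V)$ be a finite subgroup which is \emph{fixed point free} (\emph{i.e.}\ no $g\neq1$ has the eigenvalue $1$). This amounts to saying that $G$ contains no pseudo-reflection and that $R=S^G$ has at most an isolated singularity. By \cite[Theorem 2.5]{Iy}, $S$ is a $(d-1)$-cluster tilting object of $\CM(R)$. We put
$$\A_G=\frac{\{X\in\CM(R)\mid \Ext^i_R(X,S)=0\text{ for }1\leq i\leq d-3\}}{[S]},\qquad \Lambda_G=\frac{S*G}{(e)},$$
where $e=|G|^{-1}\sum_{g\in G}g$. By \cite[Example 4.1]{DL}, $\A_G$ is equivalent to the category of finite dimensional modules over $\Lambda_G\simeq\uEnd_R(S)$. For $d=3$, it is simply $\CM(R)/[S]$.

Our main result (Theorem \ref{main}) is:

\begin{thmw}
For two fixed point free finite subgroups $G,G'\subset\GL(V)$, the following are equivalent:
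\begin{enumerate}
\item $\A_G$ and $\A_{G'}$ are equivalent as $\CC$-linear categories;
\item $S^G$ and $S^{G'}$ are isomorphic as $\CC$-algebras;
\item $G$ and $G'$ are conjugate in $\GL(V)$.
\end{enumerate}
\end{thmw}

As $\Lambda_G\simeq\uEnd_R(S)$, we obtain a statement on stable categories in which no triangulated structure or enhancement is involved:

\begin{corw}
If there is a $\CC$-linear equivalence $\underline{\CM}(S^G)\simeq\underline{\CM}(S^{G'})$ sending $\add S$ onto $\add S$, then $S^G\simeq S^{G'}$.
\end{corw}

The algebra $S*G$ determines $R$ for an obvious reason, since $R$ is its centre. The difficulty is that $\Lambda_G$ is finite dimensional, and that no free orbit of $G$ gives a $\Lambda_G$-module. Moreover, numerical invariants cannot suffice. There are two non-conjugate groups of order $63$ in $\GL_3(\CC)$ whose algebras $\Lambda_G$ are isomorphic as rings (Example \ref{ex63}).

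The proof has four steps. We first recover the dimensions of the irreducible representations of $G$. Next, a moment map argument characterizes inside $\mod\Lambda_G$ some truncated point modules, in the sense of \cite{ATV}. They give the character table of $G$ with its power maps. We then extract from $\Lambda_G$ some roots of unity, which separate $G$ from its Galois conjugates. We conclude with the classification of fixed point free groups. The moment map argument is a graded variant of one used by Kronheimer \cite{Kr} and Sardo Infirri \cite{SI} to recover orbifolds from McKay quivers. See also Chan--Lerner \cite{CL} for another way of recognizing points among representations.

The theorem is narrower than the Donovan--Wemyss conjecture in one respect: it concerns the canonical cluster tilting module $S$ and Morita equivalences. We prove nothing about other cluster tilting modules, derived equivalences or non-isolated singularities.

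Section 2 recalls what we need on $\Lambda_G$ and on fixed point free groups. The four steps are carried out in Section 3, and Section 4 gives examples.

\section{Preliminaries}

From now on, $G\neq 1$ is a fixed point free finite subgroup of $\GL(V)$ and $\Lambda=\Lambda_G$. We denote by $I$ the set of \emph{non-trivial} irreducible representations of $G$, and by $[X:\rho]$ the multiplicity of $\rho$ in a representation $X$.

\subsection{The quiver and the relations of $\Lambda$}\label{quiver}

A finite dimensional left $\Lambda$-module is a $G$-equivariant $S$-module $M$ of finite length with $M^G=0$. The algebra $\Lambda$ is graded, with $G$ in degree $0$ and $V$ in degree $1$. We use the usual presentation by the McKay quiver (see for example \cite{BSW}). The space of arrows from $\rho$ to $\sigma$ is
$$E(\rho,\sigma)=\Hom_G(\sigma,V\otimes\rho).$$
A module $M$ corresponds to the representation $M(\rho)=\Hom_G(\rho,M)$ of this quiver. An arrow $a\in E(\rho,\sigma)$ sends $f\in M(\rho)$ to the composition of $(1\otimes f)\circ a$ with the multiplication $V\otimes M\to M$. For paths of length two, we have an isomorphism
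$$\bigoplus_{\sigma\in I\cup\{1\}}E(\sigma,\tau)\otimes E(\rho,\sigma)\simeq\Hom_G(\tau,V\otimes V\otimes\rho),\qquad b\otimes a\mapsto(1\otimes a)\circ b.$$
The relations of $S*G$ are the subspaces $\Hom_G(\tau,\alt V\otimes\rho)$. The basic algebra of $\Lambda$ is obtained by deleting the vertex $1$ and forgetting, in each relation, the terms with $\sigma=1$.

\begin{lem}\label{rel}
If $G$ is not abelian and $\rho,\tau\in I$, the space of quadratic relations of $\Lambda$ from $\rho$ to $\tau$ has dimension $[\alt V\otimes\rho:\tau]$.
\end{lem}

\begin{proof}
We have to show that no non-zero relation of $S*G$ consists only of terms with $\sigma=1$. It is enough to see that $V\otimes(V\otimes\rho)^G$ meets $\alt V\otimes\rho$ trivially. Let $\iota_1,\dots,\iota_k$ be a basis of $(V\otimes\rho)^G=\Hom_G(\rho^*,V)$. We may suppose that $k>0$. Then $\rho^*$ is a constituent of $V$, so it is faithful and $\dim\rho\geq2$.

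Let $\sum v_j\otimes\iota_j$ be in the intersection. For $0\neq y\in\rho^*$, the vectors $\iota_j(y)$ are linearly independent and $\sum v_j\otimes\iota_j(y)$ is alternating. Hence each $v_j$ lies in the span of $\iota_1(y),\dots,\iota_k(y)$. For two linearly independent vectors $y$, these spans meet trivially. So all $v_j$ vanish.
\end{proof}

\subsection{Fixed point free groups}

We call a representation \emph{free} if no $g\neq1$ has the eigenvalue $1$ on it. The constituents of $V$ are free. Abelian subgroups of $G$ are cyclic, and the only possible involution in $G$ is $-1$. For $t$ prime to $|G|$, let $\psi^tU$ be the Galois conjugate of a representation $U$ with character $g\mapsto\chi_U(g^t)$. The next fact is well known.

\begin{lem}\label{galois}
If $U$ is a free irreducible representation of $G$, then every other one is of the form $\psi^tU$.
\end{lem}

\begin{proof}
If $g$ has order $n$, its eigenvalues on $U$ are primitive $n$-th roots of unity. So the character of $\bigoplus_{t\in(\ZZ/|G|)^\times}\psi^tU$, divided by $\dim U$, does not depend on $U$.
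\end{proof}

We use the classification of Zassenhaus, Vincent and Wolf \cite[Chapter 6]{Wo}, in the form given by Allcock \cite{Al}.

\begin{thm}\label{class}
We have $G=A\rtimes(B\times H)$, where $A$, $B$, $H$ have pairwise coprime orders, $A$ and $B$ are cyclic, the elements of prime order of $B$ centralize $A$, and $H$ is one of the following groups:
\begin{itemize}
\item the trivial group;
\item a quaternion group $Q_{2^c}=\langle x,y\rangle$, $c\geq3$, where $x$ has order $2^{c-1}$, $y^2=-1$ and $yxy^{-1}=x^{-1}$;
\item $T_j=Q_8\rtimes\langle x\rangle$, $j\geq1$, where $x$ has order $3^j$ and acts non-trivially;
\item $O_j=\langle T_j,y\rangle$, where $y^2=-1$ and $y$ inverts $x$ and acts on $Q_8$ by an outer automorphism;
\item $\SL_2(5)$;
\item $\TL_2(5)=\langle\SL_2(5),y\rangle$, where $y^2=-1$ and $y$ acts on $\SL_2(5)$ by an outer automorphism.
\end{itemize}
Each of these names denotes a single isomorphism class.
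\end{thm}

In particular, the centre of $G$ is not trivial. Indeed, it contains $-1$ if $|G|$ is even, and otherwise $H=1$ and the elements of prime order of $B$ are central.

By moving the central Sylow subgroups of $B$ into $A$, we always suppose that \emph{$A$ is the product of all normal cyclic Sylow subgroups of $G$}. Let $m=|A|$ and define $\phi:G\to(\ZZ/m)^\times$ by $gag^{-1}=a^{\phi(g)}$ for $a\in A$. We put
$$\Delta=\phi(G),\qquad K=\ker\phi=A\times B_0\times H_0,$$
with $B_0\subseteq B$ and $H_0\subseteq H$. The group $B_0$ is central in $G$.

We call \emph{weights} the characters of $A$, and we write $X_\omega$ for the weight spaces of a representation $X$. A faithful weight has stabilizer $K$. By Clifford theory, a free irreducible representation $U$ having the weight $\omega$ is therefore of the form
\begin{equation}\label{clif}
U\simeq\Ind_K^G U_\omega,\qquad U_\omega=\omega\otimes\beta\otimes U_0,
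\end{equation}
where $\beta$ is a character of $B_0$ and $U_0$ is a free irreducible representation of $H_0$.

\begin{lem}\label{aut}
\begin{enumerate}
\item The automorphisms of $T_j$ act transitively on its elements of order $3^j$.
\item Suppose that $H$ is not of type $T_j$, or that $H_0=H$. Then the automorphisms of $H$ preserving $\phi|_H$ act transitively on the free irreducible representations of $H_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\equiv1\pmod 3$, there is an automorphism of $O_j$ which fixes $Q_8$ pointwise, fixes $y$ and sends $x$ to $x^u$. Together with conjugation by $y$, these automorphisms send $x$ to all generators of $\langle x\rangle$. They preserve $T_j$, so (1) follows from Sylow's theorem. For (2), note that $H_0\supseteq[H,H]$.

$\bullet$ Let $H=Q_{2^c}$. For odd $u$, the automorphism $x\mapsto x^u$, $y\mapsto y$ preserves $\phi$. If $H_0$ is contained in $\langle x\rangle$ or is a quaternion group, its free irreducible representations are induced from the faithful characters of $H_0\cap\langle x\rangle$, and these are permuted transitively. Otherwise $H=Q_8$ and $H_0$ is cyclic of order $4$, and an inner automorphism of $H$ inverts it.

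$\bullet$ Let $H=T_j$ or $O_j$. Let $W$ be the standard representation of the quotient $T_1\subset\SL_2(\CC)$ of $T_j$. The only free irreducible representation of $T_1$ is $W$. For $j\geq2$, those of $T_j$ are the $W\otimes\chi$, where $\chi$ is a faithful character of $T_j/Q_8$. They are permuted transitively by the above automorphisms, and those of $O_j$ are induced from them. The two free irreducible representations of $O_1$ are the extensions of $W$. They are exchanged by the automorphism which multiplies $O_1\setminus T_1$ by $-1$. Finally, all automorphisms of $O_j$ preserve $\phi$, since $[O_j,O_j]=T_j$ has index $2$.

$\bullet$ Let $H=\SL_2(5)$ or $\TL_2(5)$. The group $\SL_2(5)$ has two free irreducible representations, and conjugation by $y$ exchanges them. So $\TL_2(5)$ has only one.
\end{proof}

\section{Main results}

In this section, $G'$ is a second fixed point free finite subgroup of $\GL(V)$, and $\Lambda$ and $\Lambda'=\Lambda_{G'}$ are supposed to be Morita equivalent over $\CC$. Primes denote the objects attached to $G'$. In particular, $V'$ is $V$ seen as a representation of $G'$.

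The two basic algebras are isomorphic. Each of them is the graded algebra associated with its own radical filtration, so they are isomorphic as graded algebras. Thus we have a bijection $I\to I'$, $\rho\mapsto\rho'$, and linear isomorphisms $E(\rho,\sigma)\simeq E(\rho',\sigma')$ which match the relations. We denote by $\Phi$ the induced equivalence between the categories of graded modules. It satisfies $(\Phi M)_i(\rho')=M_i(\rho)$.

\subsection{Dimensions of the irreducible representations}

\begin{prop}\label{dim}
For all $\rho\in I$, we have $\dim\rho'=\dim\rho$ and $[V':\rho']=[V:\rho]$.
\end{prop}

\begin{proof}
We identify $I$ with $I'$. For a representation $X$, let $[X]\in\ZZ^I$ be its column vector of multiplicities and $N_X$ the matrix $([X\otimes\rho:\sigma])_{\rho,\sigma\in I}$. The matrix $N=N_V$ counts arrows, so it is the same for $G$ and $G'$. Its transpose is $N_{V^*}$. Put $r=(\dim\rho)_{\rho\in I}$, $v=[V]$, $v^*=[V^*]$ and $u=v+v^*$. Counting dimensions gives
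$$(d-N^T)r=v,\qquad (d-N)r=v^*,\qquad r\cdot v=r\cdot v^*=d.$$
So it is enough to prove that $r'=r$.

Put $C=2d-N-N^T$. Then $Cr=u$, $Cr'=u'$ and $r^TCr=r'^TCr'=2d$. If we extend $z\in\mathbb R^I$ by $z_1=0$, we have
\begin{equation}\label{dir}
z^TCz=\sum_{\rho,\sigma\in I\cup\{1\}}[V\otimes\rho:\sigma]\dim\rho\,\dim\sigma\left(\frac{z_\rho}{\dim\rho}-\frac{z_\sigma}{\dim\sigma}\right)^2.
\end{equation}
As $V$ is faithful, the McKay quiver is connected, so $C$ is positive definite. Hence it is also enough to prove that $u'$ is proportional to $u$.

$\bullet$ Suppose that one of the groups, say $G$, is abelian. Then $V$ is a sum of faithful characters $\lambda_1,\dots,\lambda_d$, and \eqref{dir} becomes $\sum_i\sum_\rho(z_{\lambda_i\rho}-z_\rho)^2$. For each $i$, the cycle $1,\lambda_i,\lambda_i^2,\dots$ passes through all vertices. Since $r'$ is integral, we get $2d=r'^TCr'\geq 2d\max_\rho r'_\rho$. So $r'=(1,\dots,1)=r$.

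We now suppose that neither group is abelian. The $(\rho,\tau)$ entry of $N_XN_Y$ is $[Y\otimes X\otimes\rho:\tau]-[X^*:\rho][Y:\tau]$. Therefore
\begin{equation}\label{comm}
N_XN_Y-N_YN_X=[Y^*][X]^T-[X^*][Y]^T.
\end{equation}
Taking $X=V$ and $Y=V^*$, we see that the quadratic form
$$z\mapsto(v\cdot z)^2-(v^*\cdot z)^2=(u\cdot z)\,((v-v^*)\cdot z)$$
is the same for $G$ and $G'$.

$\bullet$ Suppose that this form is not zero. By unique factorization, $u'$ is proportional to $u$ or to $v-v^*$. The latter vector is orthogonal to $r$, so it has entries of both signs. Hence $u'$ is proportional to $u$.

$\bullet$ Suppose that this form is zero, so that $V$ and $V'$ are self-dual. Put $w=[\alt V]$. We claim that there is $\sigma\in I$ with $v_\sigma=0<w_\sigma$. If $|G|$ is even, we take any non-trivial constituent of $\alt V$. There is one, since $d\geq3$ and $G\not\subseteq\{\pm1\}$, and $-1$ acts trivially on it. If $|G|$ is odd, a constituent $U$ of $V$ is not self-dual, so $U\otimes U^*\subseteq\alt V$. We take a non-trivial constituent of $U\otimes U^*$, on which the centre of $G$ acts trivially. In both cases $\sigma$ is not faithful, which proves the claim.

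By Lemma \ref{rel}, the matrix $N_{\alt V}$ is the same for $G$ and $G'$. By \eqref{comm}, so is $wv^T-vw^T$. Its row of index $\rho$ is $w_\rho v-v_\rho w$. If $v_\rho>0$, this row has a negative entry at $\sigma$. If $v_\rho=0$, it is a non-negative multiple of $v$, which is not zero for $\rho=\sigma$. So this matrix has non-zero non-negative rows, and all of them are proportional to $v$. The same holds for $v'$. Thus $u'=2v'$ is proportional to $u=2v$.
\end{proof}

\subsection{Point modules and the character table}

Let $M=M_0\oplus M_1\oplus M_2$ be a non-zero finite dimensional graded module over $S$ or $S*G$, and put $\theta(M)=\dim M_2-\dim M_0$. We say that $M$ is \emph{stable} (resp.\ \emph{semistable}) if $\theta(M)=0$ and $\theta(L)>0$ (resp.\ $\theta(L)\geq0$) for every graded submodule $0\neq L\neq M$. We say that $M$ is \emph{balanced} if $\dim M_0=\dim M_1=\dim M_2$.

For $0\neq p\in V^*$, let $P(p)$ be the graded $S$-module $\CC[t]/(t^3)$ on which $v\in V$ acts by $p(v)t$. It is stable and balanced.

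\begin{lem}\label{moment}
A balanced graded $S$-module which is a direct sum of stable modules is a direct sum of modules $P(p)$.
\end{lem}

\begin{proof}
Let $s=\dim M_1$. Let $X_i:M_0\to M_1$ and $Y_i:M_1\to M_2$ be the actions of a basis of $V$, so that $Y_iX_j=Y_jX_i$. By King's theorem \cite[\S6]{Ki}, a direct sum of stable representations admits Hermitian inner products solving the moment map equations. Here these equations are
$$\sum_i X_i^*X_i=1,\qquad \sum_iX_iX_i^*=\sum_iY_i^*Y_i,\qquad\sum_iY_iY_i^*=1.$$
Let $T$ be the Hermitian operator of $M_1$ in the second equation. We have $\tr T=s$. For the Hilbert--Schmidt norm,
$$\sum_{i,j}\|X_iX_j^*\|^2=\sum_{i,j}\|Y_j^*Y_i\|^2=s.$$
The commutativity relations give
$$\sum_{i,j}\tr(X_iX_j^*Y_i^*Y_j)=\sum_{i,j}\tr\big((Y_iX_j)^*Y_jX_i\big)=\sum_{i,j}\tr\big((Y_iX_j)^*Y_iX_j\big)=\tr T^2.$$
Therefore
$$\sum_{i,j}\|X_iX_j^*-Y_j^*Y_i\|^2=2s-2\tr T^2=-2\|T-1\|^2.$$
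So $T=1$ and $X_iX_j^*=Y_j^*Y_i$. Call this operator $T_{ij}$.

We have $T_{ij}^*=T_{ji}$. The product $T_{ij}T_{kl}=Y_j^*Y_iX_kX_l^*$ is symmetric in $i$ and $k$. By taking adjoints, it is also symmetric in $j$ and $l$. So the $T_{ij}$ commute, and they have a common eigenvector $f_1$. The matrix $(t_{ij})$ of eigenvalues is Hermitian of trace $1$ and satisfies $t_{ij}t_{kl}=t_{kj}t_{il}$. Hence $t_{ij}=p_i\bar p_j$ for a unit vector $p$.

Put $f_0=\sum p_jX_j^*f_1$ and $f_2=\sum\bar p_iY_if_1$. Then $X_if_0=p_if_1$ and $Y_j^*f_2=\bar p_jf_1$. The vector $X_j^*f_1-\bar p_jf_0$ is killed by all $X_i$, so it is zero. Similarly, $Y_if_1-p_if_2$ is killed by all $Y_j^*$, so it is zero. Thus $f_0,f_1,f_2$ span a copy of $P(p)$ which is also preserved by the adjoint operators. Its orthogonal complement is a balanced submodule satisfying the same equations, and we conclude by induction.
\end{proof}

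Let $G_p$ be the stabilizer of the line $\CC p$, and define its character $\lambda_p$ by $p(gv)=\lambda_p(g)p(v)$. This character is faithful, so $G_p$ is cyclic. Let $n_p$ be its order. We let $G_p$ act on $P(p)$ by $gt=\lambda_p(g)t$. For $0\leq i<n_p$, we define the graded $S*G$-module
$$P(p,i)=\Ind_{G_p}^G\big(\lambda_p^i\otimes P(p)\big).$$
Its components are $\Ind\lambda_p^i$, $\Ind\lambda_p^{i+1}$ and $\Ind\lambda_p^{i+2}$. Let $\overline P(p,i)$ be its quotient by the component of degree $2$.

As an $S$-module, $P(p,i)$ is the direct sum of the modules $P(q)$ for the lines $\CC q$ in the orbit of $\CC p$. There are no non-zero graded morphisms between two of these summands, and the same is true for $\overline P(p,i)$. So the isomorphism class of $P(p,i)$, like that of $\overline P(p,i)$, determines and is determined by $i$ and the orbit of $\CC p$.

\begin{prop}\label{points}
The stable balanced graded $S*G$-modules are exactly the $P(p,i)$.
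\end{prop}

\begin{proof}
The module $P(p,i)$ is a direct sum of pairwise non-isomorphic stable $S$-modules which are permuted transitively by $G$. So it is stable over $S*G$.

Conversely, let $M$ be stable and balanced. The graded $S$-submodules on which $\theta$ is minimal are closed under intersections. The smallest of them is preserved by $G$, so $M$ is semistable over $S$. Its socle in the abelian category of semistable $S$-modules is also preserved by $G$, so it is equal to $M$. By Lemma \ref{moment}, $M$ is a direct sum of modules $P(p)$. The group $G$ permutes the isotypic components. By stability, it does so transitively, and the multiplicity space of $P(p)$ is an irreducible representation of $G_p$. The latter is a power of $\lambda_p$.
\end{proof}

\begin{prop}\label{lines}
There is a bijection $p\mapsto p'$ between the orbits of lines with $n_p\geq4$ for $G$ and for $G'$, such that $n_{p'}=n_p$ and
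\begin{enumerate}
\item $\Phi\overline P(p,i)\simeq\overline P(p',i)$ for $1\leq i\leq n_p-2$;
\item if $g\in G_p$ and $g'\in G'_{p'}$ satisfy $\lambda_p(g)=\lambda_{p'}(g')$, then $\chi_\rho(g)=\chi_{\rho'}(g')$ for all $\rho\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{dim}, $\Phi$ preserves the dimensions of graded components. So it preserves stable balanced modules. The module $P(p,i)$ is a $\Lambda$-module if and only if $1\leq i\leq n_p-3$.

Say that such a module $L$ \emph{follows} another one $M$ if $L/L_2$ is isomorphic to $M_1\oplus M_2$ with shifted grading. This relation is preserved by $\Phi$. Its maximal chains are the sequences $P(p,1),\dots,P(p,n_p-3)$, one for each orbit with $n_p\geq4$. This gives the bijection, and (1) follows.

By Frobenius reciprocity, we get $[\rho|_{G_p}:\lambda_p^i]=[\rho'|_{G'_{p'}}:\lambda_{p'}^i]$ for $1\leq i\leq n_p-1$. The case $i=0$ follows from $\dim\rho=\dim\rho'$. This proves (2).
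\end{proof}

\begin{cor}\label{table}
If $G$ is abelian, then $G$ and $G'$ are conjugate. If $G$ is not abelian, there is a bijection $\alpha$ from the conjugacy classes of $G$ to those of $G'$ which commutes with the power maps and satisfies $\chi_\rho(g)=\chi_{\rho'}(\alpha(g))$ for all $\rho\in I$.
\end{cor}

\begin{proof}
By Proposition \ref{dim}, $|G|=|G'|$, and $G$ is abelian if and only if $G'$ is.

Suppose that they are abelian. If $|G|\geq4$, take $p$ such that $G_p=G$. Propositions \ref{dim} and \ref{lines} give an isomorphism $g\mapsto g'$ with $\chi_V(g)=\chi_{V'}(g')$. If $|G|\leq3$, any bijection $I\to I'$ comes from a group isomorphism, and we conclude by Proposition \ref{dim}.

Suppose that they are not abelian. A non-central element and the centre generate an abelian group of order at least $4$, and this group fixes a line of $V^*$. So every $g\in G$ lies in some $G_p$ with $n_p\geq4$. Let $\alpha(g)$ be the class of the element $g'$ of Proposition \ref{lines}. As characters separate classes, $\alpha$ is well defined and injective, hence bijective. It commutes with powers because $g\mapsto g'$ is a homomorphism on $G_p$.
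\end{proof}

Until the end of Subsection \ref{roots}, we suppose that $G$ is not abelian. The bijection $\alpha$ preserves the orders of elements. By the orthogonality relations, it also preserves the orders of centralizers.

\begin{lem}\label{shape}
We have $m'=m$, $\Delta'=\Delta$, $\alpha(A)=A'$, $\alpha(K)=K'$, $B'\simeq B$ and $H'\simeq H$.
\end{lem}

\begin{proof}
A Sylow $\ell$-subgroup of order $\ell^c$ is normal and cyclic if and only if there are exactly $\ell^c$ elements of $\ell$-power order and one of them has order $\ell^c$. So $m'=m$. The next three equalities follow from
$$A=\{g\mid g^m=1\},\qquad K=\{g\mid m\text{ divides }|C_G(g)|\}$$
and from the fact that, for a generator $a$ of $A$, $\Delta$ is the set of $k$ such that $a^k$ is conjugate to $a$.

The groups $G/A$ and $G'/A'$ have the same order and the same number of linear characters. So $[H,H]$ and $[H',H']$ have the same order. In the six cases of Theorem \ref{class}, this order is $1$, $2^{c-2}$, $8$, $8\cdot3^j$, $120$ and $120$. In the last five cases, the Sylow $2$-subgroups of $G/A$ have order $2^c$, $8$, $16$, $8$ and $16$. So these numbers and $|G/A|$ determine $H$, and then $B$.
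\end{proof}

\subsection{Roots of unity in the relations}\label{roots}

The results obtained so far do not distinguish $G$ from its Galois conjugates. We now use that $\Phi$ is $\CC$-linear. The aim of this subsection is:

\begin{prop}\label{chiral}
Let $g\in G$. If $H=1$, or if $\phi(g)$ has odd order, then $\phi'(\alpha(g))=\phi(g)$.
\end{prop}

We identify the characters of $\Delta$ with the linear characters of $G$ which are trivial on $K$, and similarly for $G'$. By Corollary \ref{table} and Lemma \ref{shape}, $\varepsilon\mapsto\varepsilon'$ is an automorphism of the character group of $\Delta$. So there is an automorphism $\gamma$ of $\Delta$ such that
$$\varepsilon=\varepsilon'\circ\gamma\quad\text{and}\quad\phi'(\alpha(g))=\gamma(\phi(g)).$$

If $H=1$ and $4$ divides $|\Delta|$, put $\Delta_0=\Delta$. Otherwise, let $\Delta_0$ be the odd part of $\Delta$. By Theorem \ref{class}, $\Delta_0$ is cyclic. Let $k$ be a generator. It is enough to show that $\gamma(k)=k$, because when $H=1$ the group $\Delta$ is $\Delta_0$ or the product of its odd part $\Delta_0$ by a group of order $2$. We may suppose that $k\neq1$, so that $k$ has order at least $3$.

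\begin{lem}\label{free}
If $\omega$ is a faithful weight, the stabilizer of $\omega^{1+k}$ in $G$ is $K$.
\end{lem}

\begin{proof}
Let $j\in\Delta$ satisfy $j(1+k)\equiv1+k\pmod m$. Then $j\equiv1\pmod\ell$ for each prime $\ell$ dividing $m$ but not $1+k$. As $|\Delta|$ is prime to $m$, the order of an element of $\Delta$ is the least common multiple of its orders modulo the odd primes dividing $m$.

If $k$ has odd order, none of these odd primes divides $1+k$, so $j=1$. Otherwise $\Delta=\langle k\rangle$ has order divisible by $4$. Modulo an odd prime dividing $1+k$, the order of $k$ is $2$. Discarding these primes does not change the least common multiple of the orders of $k$, so again $j=1$.
\end{proof}

Fix a constituent $U$ of $V$ and a vertex $\sigma\in I$. For a non-trivial character $\varepsilon$ of $\Delta$, let $F_\varepsilon\subseteq E(U,\sigma)$ be the span of the arrows $a$ such that $ac=0$ in $\Lambda$ for some non-zero arrow $c\in E(\varepsilon,U)$. Given graded $\Lambda$-modules $M$, $L$ and vectors $f_1\in M_0(U)$, $f_2\in L_0(U)$, put
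$$\Gamma_\varepsilon=\{(af_1,af_2)\mid a\in F_\varepsilon\}\subseteq M_1(\sigma)\oplus L_1(\sigma).$$
This definition only involves the quiver with relations, so $\Phi$ identifies $\Gamma_\varepsilon$ with $\Gamma_{\varepsilon'}$.

We say that a linear form $f$ on a representation has weight $\omega$ if $f(av)=\omega(a)f(v)$ for all $a\in A$.

\begin{lem}\label{ratio}
Let $\omega$ be a weight of $U$, and let $p,q\in V^*$ be non-zero forms of weights $\omega$ and $\omega^k$. Let $M=\overline P(p,i)$ and $L=\overline P(q,j)$ be $\Lambda$-modules with $i\equiv k$ and $j\equiv k^{-1}\pmod m$. Then, for all $f_1$ and $f_2$,
$$\Gamma_\varepsilon=(\varepsilon(k)\oplus1)\,\Gamma,$$
where $\Gamma$ does not depend on $\varepsilon$. More precisely, $f_1$ and $f_2$ can be seen as linear forms on $U$, and $\Gamma$ is spanned by the pairs
$$\big((p\iota\otimes f_1)\circ b,\ (q\iota\otimes f_2)\circ b\big)$$
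with $\iota\in\Hom_G(U,V)$ and $b\in\Hom_K(\sigma_\nu,\alt U)$, where $\nu=\omega^{1+k}$ and $b$ is extended by zero on the other weight spaces of $\sigma$.
\end{lem}

\begin{proof}
By Frobenius reciprocity, $M_0(U)=\Hom_{G_p}(U,\lambda_p^i)$ and $M_1(\sigma)=\Hom_{G_p}(\sigma,\lambda_p^{i+1})$. With these identifications, $af_1=(p\otimes f_1)\circ a$. Similarly, $af_2=(q\otimes f_2)\circ a$. The forms $f_1$ and $f_2$ have weights $\omega^k$ and $\omega$.

Let $J$ be the operator of $U$ acting by $\varepsilon(g)$ on the weight space $gU_\omega$, for each $g\in G$. It is a $G$-isomorphism $U\to U\otimes\varepsilon$. If $\phi(h)=k$, then $U_{\omega^k}=h^{-1}U_\omega$. Therefore $f_1J^{-1}=\varepsilon(k)f_1$ and $f_2J^{-1}=f_2$.

The non-zero elements of $E(\varepsilon,U)$ are the maps $c=\iota J$ with $0\neq\iota\in\Hom_G(U,V)$. As $V$ has no constituent of dimension $1$, there is no arrow from $\varepsilon$ to the deleted vertex. So $ac=0$ if and only if $(1\otimes\iota J)\circ a$ takes its values in $\alt V$. These values then lie in $\alt(\iota U)$. It follows that $F_\varepsilon$ is spanned by the arrows
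$$a=(\iota\otimes J^{-1})\circ b,\qquad\iota\in\Hom_G(U,V),\quad b\in\Hom_G(\sigma,\alt U\otimes\varepsilon).$$
For such an arrow,
$$(af_1,af_2)=\big(\varepsilon(k)(p\iota\otimes f_1)\circ b,\ (q\iota\otimes f_2)\circ b\big).$$
Both forms have weight $\nu$, so they only depend on the restriction of $b$ to $\sigma_\nu$. By Lemma \ref{free}, either $\sigma_\nu=0$ or $\sigma\simeq\Ind_K^G\sigma_\nu$. Since $\varepsilon$ is trivial on $K$, this restriction is an arbitrary element of $\Hom_K(\sigma_\nu,\alt U)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chiral}]
Let $D$ be a maximal abelian subgroup of $G$ containing $A$. Choose eigenvectors $p,q\in U^*$ of $D$ with weights $\omega$ and $\omega^k$. We also see them as forms on $V$, through one fixed $G$-projection $V\to U$. The groups $G_p$ and $G_q$ are abelian and contain $D$, so they are equal to $D$. Since $k$ has order at least $3$, we have $|D|\geq m\geq5$.

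Write $\lambda_q=\lambda_p^i$ and $\lambda_p=\lambda_q^j$ with $0\leq i,j<|D|$. Then $i\equiv k$ and $j\equiv k^{-1}\pmod m$. As $k\not\equiv0,-1$, we have $1\leq i,j\leq|D|-2$. So $M=\overline P(p,i)$ and $L=\overline P(q,j)$ are $\Lambda$-modules. Take $f_1=q$ and $f_2=p$. Let $\sigma$ be an irreducible summand of $\alt U$ on which $p\otimes q$ does not vanish. It has the weight $\nu$, which is not trivial by Lemma \ref{free}, so $\sigma\in I$.

For $\iota\in\Hom_G(U,V)$, Schur's lemma gives a scalar $s$ with $p\iota=sp$ and $q\iota=sq$. Moreover, $q\otimes p=-p\otimes q$ on $\alt U$. So the space $\Gamma$ of Lemma \ref{ratio} is not zero, and consists of pairs of the form $(y,-y)$. Hence, for non-trivial characters $\varepsilon_1,\varepsilon_2$ of $\Delta$, there is exactly one $t\in\CC^\times$ such that
$$\Gamma_{\varepsilon_1}=(t\oplus1)\,\Gamma_{\varepsilon_2},$$
namely $t=\varepsilon_1(k)/\varepsilon_2(k)$.

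Let us compute $t$ in $\Lambda'$. By Propositions \ref{dim} and \ref{lines}, $U'$ is a constituent of $V'$, $\Phi M\simeq\overline P(p',i)$ and $\Phi L\simeq\overline P(q',j)$. The stabilizers of the lines of $p'$ and $q'$ have order $|D|$, so they contain $A'$. Thus $p'$ and $q'$ have weights, say $\omega_1$ and $\omega_2$. As $f_1$ and $f_2$ are not zero, $\omega_1^i$ and $\omega_2^j$ are weights of $U'$. The weights of $U'$ form one orbit under $\Delta$, which therefore contains $\omega_1$ and $\omega_2$. After replacing $q'$ by a translate under $G'$, we may suppose that $\omega_2=\omega_1^k$. Lemma \ref{ratio}, applied to $G'$, now gives $t=\varepsilon_1'(k)/\varepsilon_2'(k)$.

Since $|\Delta|\geq3$, every character $\varepsilon$ of $\Delta$ is a quotient of two non-trivial ones. So $\varepsilon'(k)=\varepsilon(k)=\varepsilon'(\gamma(k))$ for all $\varepsilon$, and $\gamma(k)=k$.
\end{proof}

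\subsection{Reconstruction of the singularity}

\begin{thm}\label{main}
Let $\dim V\geq3$. For fixed point free finite subgroups $G,G'\subset\GL(V)$, the following are equivalent:
\begin{enumerate}
\item $\A_G$ and $\A_{G'}$ are equivalent as $\CC$-linear categories;
\item $S^G$ and $S^{G'}$ are isomorphic as $\CC$-algebras;
\item $G$ and $G'$ are conjugate in $\GL(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1) and (2). That (2) implies (3) is classical (see \cite{Pr}): one recovers $S$, with its $G$-action, from the universal \'etale cover of the punctured spectrum of $S^G$.

Suppose that (1) holds. By \cite[Example 4.1]{DL}, $\Lambda$ and $\Lambda'$ are Morita equivalent over $\CC$. They vanish only for the trivial group. By Corollary \ref{table}, we may suppose that $G$ is not abelian.

$\bullet$ Let us construct an isomorphism $f:G\to G'$ such that $\phi'f=\phi$.

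Let $a$ and $b$ be generators of $A$ and $B$. By the Schur--Zassenhaus theorem, each element of $G'$ of order prime to $m$ is conjugate to an element of $B'\times H'$. So we can choose generators $a'\in\alpha(a)$ of $A'$ and $b'\in\alpha(b)$ of $B'$. Put $f(a)=a'$ and $f(b)=b'$. If $H\neq1$, then $|B|$ is odd. So in all cases Proposition \ref{chiral} gives $\phi'(b')=\phi(b)$. It remains to find an isomorphism $f:H\to H'$ with $\phi'f=\phi|_H$.

If $H=T_j$, choose $x'\in\alpha(x)\cap H'$. By Lemma \ref{aut}, there is an isomorphism sending $x$ to $x'$. By Proposition \ref{chiral}, $\phi'(x')=\phi(x)$. This suffices, as $x$ generates the abelianization of $H$.

In the other cases with $H\neq1$, both $\phi(H)$ and $\phi'(H')$ are equal to the Sylow $2$-subgroup of $\Delta$. If $H$ is $O_j$, $\SL_2(5)$ or $\TL_2(5)$, its abelianization has order at most $2$, and any isomorphism works. If $H=Q_8$, we use that every automorphism of its abelianization lifts to $H$.

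Finally, let $H=Q_{2^c}$ with $c\geq4$, and choose $x'\in\alpha(x)\cap H'$. As $m$ is odd and $\phi(x)^2=1$, the element $\phi(x)$ is determined by $|C_A(x)|=\gcd(m,|C_G(x)|)$. So $\phi'(x')=\phi(x)$. Let $y'\in H'\setminus\langle x'\rangle$. Both $\phi(y)$ and $\phi'(y')$ generate $\phi(H)/\langle\phi(x)\rangle$, which has order at most $2$. Replacing $y'$ by $x'y'$ if necessary, we get $\phi'(y')=\phi(y)$. We put $f(x)=x'$ and $f(y)=y'$.

$\bullet$ Let $U$ be a constituent of $V$. Let us show that $f$ can be chosen such that $f^*U'\simeq U$.

Since $f(a^t)\in\alpha(a^t)$ for all $t$, the representations $U$ and $f^*U'$ have the same weights. Let $\omega$ be one of them. By \eqref{clif}, they are induced from representations $\omega\otimes\beta\otimes U_0$ and $\omega\otimes\tilde\beta\otimes\tilde U_0$ of $K$. The group $B_0$ is central and $f(b^t)\in\alpha(b^t)$ for all $t$, so $\beta=\tilde\beta$.

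Suppose that $H=T_j$ and $H_0\neq H$. Then $H_0=Q_8\times\langle x^\delta\rangle$, where $\delta=|\phi(H)|$ and $x^\delta$ is central in $G$. As $f(x^\delta)\in\alpha(x^\delta)$, this element acts by the same scalar on $U_0$ and $\tilde U_0$. Since $Q_8$ has only one free irreducible representation, $U_0\simeq\tilde U_0$.

In all other cases, Lemma \ref{aut} allows us to compose $f|_H$ with an automorphism of $H$ preserving $\phi$, in such a way that $U_0\simeq\tilde U_0$. This changes neither $\omega$ nor $\tilde\beta$.

$\bullet$ Let us show that $f^*V'\simeq V$.

By Lemma \ref{galois}, each constituent $\rho$ of $V$ is of the form $\psi^tU$. As $\alpha$ commutes with the power maps, $\rho'=\psi^t(U')$. Hence $f^*\rho'\simeq\rho$. By Proposition \ref{dim}, $f^*V'\simeq V$. So $f$ is the conjugation by an element of $\GL(V)$.
\end{proof}

\section{Examples}

We first illustrate the point modules of Section 3, and then show that the hypotheses of Theorem \ref{main} are needed.

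\begin{exm}
Let $G$ be the group of scalar matrices of order $n\geq4$, as in \cite[Example 4.1]{DL}. Every line has stabilizer $G$. So the stable balanced $\Lambda$-modules form $n-3$ families, each parametrized by $\mathbb P^{d-1}$.

On the other hand, let $G=\langle\diag(\zeta,\zeta^2,\zeta^4)\rangle$, where $\zeta$ is a primitive $7$-th root of unity. Only the three coordinate lines have a non-trivial stabilizer, so there are twelve stable balanced modules. They form three chains, which run through the vertices in the orders
$$(1,2,3,4,5,6),\qquad(2,4,6,1,3,5),\qquad(4,1,5,2,6,3).$$
Numbering the vertices along one chain, we read the weights of $G$ at the beginning of the three chains.
\end{exm}

\begin{exm}\label{ex63}
Let $a=\diag(\zeta,\zeta^2,\zeta^4)$ as above, and let $\pi$ be the cyclic permutation matrix such that $\pi a\pi^{-1}=a^2$. For a primitive $9$-th root of unity $\eta$, put
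$$G_\eta=\langle a,\eta\pi\rangle\subset\GL_3(\CC).$$
This is a fixed point free group of order $63$. Here $A=\langle a\rangle$, $H=1$ and $\Delta=\{1,2,4\}$. The elements $g$ with $\phi(g)=2$ have determinant $\eta^3$. Hence $G_\eta$ and $G_{\bar\eta}$ are not conjugate.

Complex conjugation gives a ring isomorphism $\Lambda_{G_\eta}\simeq\Lambda_{G_{\bar\eta}}$. So these two algebras have the same quiver, with $14$ vertices, and the same Cartan matrix, and their module categories are equivalent as abstract categories. By Theorem \ref{main}, there is no $\CC$-linear equivalence. The obstruction is the cube root of unity $t$ appearing in the proof of Proposition \ref{chiral}.
\end{exm}

\begin{exm}
For $G=\{\pm1\}$, we have $\A_G\simeq\mod\CC$ for every $d$. So the dimension has to be fixed in Theorem \ref{main}. The same abelian category arises from the singularity $xy=zw$, whose contraction algebra is $\CC$ \cite{DW}. So $\A_G$ characterizes $S^G$ among isolated quotient singularities of the same dimension, but not in general among all singularities having a cluster tilting module.
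\end{exm}

\end{document}
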